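\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ITM}{\mathrm{ITM}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}

\title[Interval translation maps of three intervals]
{A short proof that almost every interval translation map of three intervals is of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Volk proved that almost every interval translation map of three intervals is of finite type, by reducing the problem to a theorem of Bruin and Clack on double rotations. We give a short proof that assumes neither result. A single first-return construction both turns the map into a double rotation and renormalizes that double rotation. With the translations fixed, a one-dimensional estimate shows that the largest possible proportion $M$ of exceptional parameters satisfies $M\le\frac34M$. It follows that the finite type maps contain an open dense set of full measure.
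\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Interval translation maps}

Cut $\Omega=[0,L)$ into intervals $\Delta_j=[\beta_{j-1},\beta_j)$, where $0=\beta_0<\dots<\beta_d=L$. A map $T\colon\Omega\to\Omega$ with $Tx=x+\gamma_j$ on each $\Delta_j$ is an \emph{interval translation map} (ITM) of $d$ intervals. For $L=1$, the parameters $(\beta_1,\dots,\beta_{d-1},\gamma_1,\dots,\gamma_d)$ range over a convex polytope $\ITM(d)\subset\bbR^{2d-1}$. As in~\cite{Volk}, we leave out the hyperplanes $\gamma_j=0$. Since $T\Omega\subset\Omega$, we then have $\gamma_1>0>\gamma_d$.

A map $f$ of a set $S$ into itself has \emph{finite type} if $f^{n+1}S=f^nS$ for some $n$, and \emph{infinite type} if there is no such $n$. Let $\cS$ be the set of ITMs of infinite type.

Boshernitzan and Kornfeld~\cite{BK} found the first element of $\cS$ and asked whether $\cS$ is a null set. Bruin and Troubetzkoy~\cite{BT} confirmed this for a two-parameter family. Suzuki, Ito and Aihara~\cite{SIA} and Bruin and Clack~\cite{BC} confirmed it for double rotations. Volk~\cite{Volk} deduced the case $d=3$ from~\cite{BC}. Later, Artigiani, Fougeron, Hubert and Skripchenko~\cite{AFHS} used Fougeron's theory of simplicial systems to show that the double rotations of infinite type do not have full Hausdorff dimension. For arbitrary $d$, Drach, Staresinic and van Strien~\cite{DSS} proved that $\cS$ is nowhere dense. To our knowledge, the question of measure is open for $d>3$.

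We give a new proof of Volk's theorem, in a form that covers both its measure-theoretic and its topological part.

\begin{theorem}\label{t:main}
The closure of $\cS\cap\ITM(3)$ in $\ITM(3)$ is a Lebesgue null set. In particular, almost every map in $\ITM(3)$ has finite type, and the maps of finite type contain an open dense set of full measure.
\end{theorem}

\begin{remark}
The proof gives a little more: for \emph{every} rationally independent $(\gamma_1,\gamma_2,\gamma_3)$, almost every admissible $(\beta_1,\beta_2)$ lies outside this closure.
\end{remark}

The plan of passing to double rotations is Volk's. His reduction first replaces the map by a ``tight'' one and then splits the tight maps into countably many cells. It also relies on the structure theory of ITM attractors. Here Lemmas~\ref{l:induce} and~\ref{l:mod} replace all of this, and Lemma~\ref{l:half} supplies the measure estimate. The only outside result we use is Fubini's theorem.

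\subsection{Induced maps}

Let $f\colon S\to S$. Following~\cite{Volk}, call $Y\subset S$ \emph{regular} if there is an $N$ such that, for every $x\in S$, one of the points $fx,\dots,f^Nx$ lies in $Y$. Write $f_Y\colon Y\to Y$ for the first-return map. The next lemma is proved in~\cite{Volk} for ITMs under a transitivity assumption, but it holds for any map.

\begin{lemma}\label{l:induce}
If $Y$ is regular and $f_Y$ has finite type, then $f$ has finite type.
\end{lemma}

\begin{proof}
Choose $m$ so that $Z=f_Y^mY$ satisfies $f_YZ=Z$, and put $W=\bigcup_{k\ge0}f^kZ$. Clearly $fW\subset W$. Also $Z=f_YZ\subset fW$, so $fW=W$. Every orbit reaches $Z$ within $(m+1)N$ steps. Hence, for all $n\ge(m+1)N$, we have $f^nS\subset W=f^nW\subset f^nS$, that is, $f^nS=W$.
\end{proof}

When only one interval moves in a given direction, there is an explicit first-return map.

\begin{lemma}\label{l:mod}
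Let $T$ be an ITM of $d$ intervals. Suppose that either
\begin{enumerate}
\item[(i)] $\gamma_d=-c$ is the only negative translation, and $Y=[\beta_{d-1}-c,\beta_{d-1})$; or
\item[(ii)] $\gamma_1=c$ is the only positive translation, and $Y=[\beta_1,\beta_1+c)$.
\end{enumerate}
Then $Y$ is a regular subset of $\Omega$, and $T_Yx\equiv Tx\pmod c$ for all $x\in Y$.
\end{lemma}

\begin{proof}
Consider (i). We have $Y\subset\Omega$ because $T\beta_{d-1}=\beta_{d-1}-c\ge0$. A point to the right of $Y$ moves left in steps of length $c=|Y|$, so it lands in $Y$ after a bounded number of steps. A point to the left of $Y$ moves right in steps of length at least $\min_{j<d}\gamma_j$, so after a bounded number of steps it is in $Y$ or to the right of $Y$. Thus $Y$ is regular. If $x\in Y$, then $Tx>x$, so $Tx$ is in $Y$ or to the right of $Y$. All further steps before the return are therefore equal to $-c$.

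In case (ii), $Y\subset\Omega$ because $T\Delta_1=[c,\beta_1+c)\subset\Omega$. The rest of the argument is the same with left and right exchanged.
\end{proof}

\subsection{Double rotations}

For $a,b\in\bbR$ and $0<\ell<c$, the \emph{double rotation}~\cite{SIA} with parameters $(a,b,c,\ell)$ is the map of $[0,c)\cong\bbR/c\bbZ$ given by
\[
x\mapsto
\begin{cases}
x+a \bmod c, & x\in[0,c-\ell),\\
x+b \bmod c, & x\in[c-\ell,c).
\end{cases}
\]
It rotates an arc of length $\ell$ by $b$ and the rest of the circle by $a$. The position of the arc does not affect the type, since conjugation by a rotation moves it anywhere. Let $\cI\subset\bbR^4$ be the set of parameters of the double rotations of infinite type, and let $\overline{\cI}$ be its closure in $\bbR^4$.

To an ITM $T$ of three intervals we attach the parameters
\[
\pi(T)=
\begin{cases}
(\gamma_1,\ \gamma_2,\ -\gamma_3,\ \beta_2-\beta_1), & \gamma_2>0,\\
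(\gamma_3,\ \gamma_2,\ \gamma_1,\ \beta_2-\beta_1), & \gamma_2<0.
\end{cases}
\]

\begin{proposition}\label{p:reduce}
Every ITM of two intervals has finite type. If an ITM $T$ of three intervals has infinite type, then $\pi(T)\in\cI$.
\end{proposition}

\begin{proof}
For $d\le3$, one of the two signs occurs only once among the $\gamma_j$, so Lemma~\ref{l:mod} applies. Identify $Y$ with $\bbR/c\bbZ$. If $Y$ lies in a single $\Delta_j$, then $T_Y$ is a rotation. It is onto, so $T$ has finite type by Lemma~\ref{l:induce}. This is always the case for $d=2$.

Let $d=3$ and $\pi(T)=(a,b,c,\ell)$. If $\ell\ge c$, then $Y\subset\Delta_2$, and $T$ has finite type as above. If $\ell<c$, then $Y$ consists of $\Delta_2$, which has length $\ell$ and translation $b$, and of a part of the outer interval with translation $a$. So $T_Y$ is conjugate to the double rotation with parameters $\pi(T)$, and Lemma~\ref{l:induce} applies again.
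\end{proof}

The statement about two intervals is due to~\cite{BK}. Now, for $a,b\in\bbR$ and $c>0$, put
\[
E(a,b,c)=\{\ell\in(0,c):(a,b,c,\ell)\in\overline{\cI}\},
\qquad
e(a,b,c)=\Leb E(a,b,c).
\]
Call the triple $(a,b,c)$ \emph{generic} if $c>0$ and $a,b,c$ are rationally independent.

\begin{theorem}\label{t:dr}
For every generic triple, $e(a,b,c)=0$.
\end{theorem}

This is a slicewise form of the finiteness theorem for double rotations~\cite{SIA,BC}, and we claim no priority for the statement. The idea of fixing the angles and varying the cut point goes back to~\cite{SIA}. So does the induction in Lemma~\ref{l:step}, which we obtain here as a special case of Proposition~\ref{p:reduce}. We have not seen the estimate of Lemma~\ref{l:half} elsewhere.

\section{Proof of Theorem~\ref{t:dr}}

\subsection{One step of induction}

The invertible linear maps that send $(a,b,c,\ell)$ to $(a+c,b,c,\ell)$ and to $(b,a,c,c-\ell)$ preserve $\cI$, and hence $\overline{\cI}$. Therefore
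\begin{equation}\label{e:sym}
\text{$e(a,b,c)$ is symmetric in $a$ and $b$, and $c$-periodic in each of them.}
\end{equation}

\begin{lemma}\label{l:step}
If $0<a<b<c$, then
\begin{equation}\label{e:step}
e(a,b,c)\le e(b-c,\,a-c,\,a)+e(a,\,b,\,c-b).
\end{equation}
\end{lemma}

\begin{proof}
Regard the double rotation with parameters $(a,b,c,\ell)$ as an ITM $T$ of $[0,c)$. Its definition gives the following table.
\[
\begin{array}{c|c|c|c}
 & \text{cut points} & \text{translations} & \pi(T)\\ \hline
0<\ell<a & c-a,\ \ c-\ell & a,\ \ a-c,\ \ b-c & (b-c,\,a-c,\,a,\,a-\ell)\\
a<\ell<b & c-\ell & a,\ \ b-c & \\
b<\ell<c & c-\ell,\ \ c-b & a,\ \ b,\ \ b-c & (a,\,b,\,c-b,\,\ell-b)
\end{array}
\]
Together with $0<a<b<c$, each row defines an open region in $\bbR^4$. By Proposition~\ref{p:reduce}, the second region contains no point of $\cI$, and in the other two $\pi$ sends points of $\cI$ to $\cI$. The regions are open and $\pi$ is continuous on them, so the same holds for $\overline{\cI}$. Thus
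\[
E(a,b,c)\subset\bigl(a-E(b-c,a-c,a)\bigr)\cup\{a,b\}\cup\bigl(b+E(a,b,c-b)\bigr),
\]
which gives~\eqref{e:step}.
\end{proof}

\subsection{Adding up the gaps}

Lemma~\ref{l:step} removes a gap of length $b-a$ from the parameter interval $(0,c)$. This gap may be tiny. However, both new triples in~\eqref{e:step} inherit the difference between the angles, up to sign. So gaps at least as long keep appearing until the remaining pieces are no longer than the first gap. The next lemma makes this quantitative. Put
\[
M=\sup\Bigl\{\frac{e(a,b,c)}{c}:\ (a,b,c)\text{ is generic}\Bigr\}\in[0,1].
\]

\begin{lemma}\label{l:half}
Let $\delta>0$. If $(a,b,c)$ is generic and $b-a\equiv\pm\delta\pmod c$, then
\[
e(a,b,c)\le\frac M2\,(c+\delta).
\]
\end{lemma}

\begin{proof}
Fix $\delta$ and use induction on $\lceil c/\delta\rceil$. If $c\le\delta$, then $e(a,b,c)\le Mc\le\frac M2(c+\delta)$.

Let $c>\delta$. Reducing $a$ and $b$ modulo $c$ and exchanging them preserves the hypotheses, and none of $a$, $b$, $b-a$ lies in $c\bbZ$. So by~\eqref{e:sym} we may assume that $0<a<b<c$. Then $b-a$ equals $c-\delta$ or $\delta$. Both triples on the right of~\eqref{e:step} are generic, since each generates the same subgroup of $\bbR$ as $a,b,c$.

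If $b-a=c-\delta$, then \eqref{e:step} and the definition of $M$ give
\[
e(a,b,c)\le Ma+M(c-b)=M\delta\le\frac M2\,(c+\delta).
\]

If $b-a=\delta$, then in each of the two new triples the first two entries differ by $\pm\delta$. Their third entries, $a$ and $c-b$, are positive and add up to $c-\delta$. Hence the induction hypothesis applies to both, and
\[
e(a,b,c)\le\frac M2\,(a+\delta)+\frac M2\,(c-b+\delta)=\frac M2\,(c+\delta).\qedhere
\]
\end{proof}

Given a generic triple, let $\delta$ be the distance from $b-a$ to $c\bbZ$. Then $0<\delta\le c/2$, and Lemma~\ref{l:half} gives $e(a,b,c)\le\frac34Mc$. Taking the supremum over all generic triples, we get $M\le\frac34M$. So $M=0$, which proves Theorem~\ref{t:dr}.\qed

\section{Proof of Theorem~\ref{t:main}}

Let $K$ be the closure of $\cS\cap\ITM(3)$ in $\ITM(3)$. The map $\pi$ is continuous, because $\gamma_2\ne0$. So Proposition~\ref{p:reduce} gives $\pi(K)\subset\overline{\cI}$.

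Fix a rationally independent vector $\gamma=(\gamma_1,\gamma_2,\gamma_3)$. For maps $T$ with these translations we have $\pi(T)=(a,b,c,\beta_2-\beta_1)$, where $(a,b,c)$ is a generic triple that depends only on $\gamma$. If $T\in K$, then $0<\beta_2-\beta_1\le c$ and
\[
\beta_2-\beta_1\in E(a,b,c)\cup\{c\}.
\]
By Theorem~\ref{t:dr}, this confines $(\beta_1,\beta_2)$ to a null subset of the plane. Almost every $\gamma$ is rationally independent and $K$ is a Borel set, so $\Leb K=0$ by Fubini's theorem.

The complement of $K$ is open, has full measure and consists of maps of finite type. It is dense because every nonempty open subset of $\ITM(3)$ has positive measure.\qed

\end{document}
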